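\documentclass[11pt]{article}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}

\newcommand{\omn}{{\omega_1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{\restriction}
\newcommand{\subs}{\subseteq}
\newcommand{\id}{\operatorname{id}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\loc}[1]{\|#1\|_{\mathrm{loc}}}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}

\title{Valdivia compacta and non-Plichko subspaces of spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for a compact space $K$, all closed subspaces of $C(K)$ are Plichko if and only if $C(K)^*$ has a norming $\Sigma$-subspace of finite codimension. If $K$ is Valdivia compact and this condition fails, then some subspace of $C(K)$ of density $\aleph_1$ lacks the separable complementation property. For a Valdivia compact line $K$, the space $C(K)$ has a non-Plichko subspace \emph{with} the separable complementation property if and only if $K$ has uncountably many points of uncountable character. For intervals of ordinals the two thresholds are $\omn\cdot\omega$ and $\omega_1^2$.
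\end{abstract}

\section{Introduction}

A Banach space has the \emph{separable complementation property} (SCP) if each of its countable subsets lies in the range of a bounded projection with separable range. Plichko spaces have this property, and they include $C(K)$ for every Valdivia compact $K$.

Kubi\'s \cite[Theorem 5.1]{Kubis} proved that, for a certain Valdivia compact line $V_\omn$, the space $C(V_\omn)$ has a subspace $C(K_\omn)$ which has the SCP with constant $1$ but has no skeleton of complemented subspaces. Thus a subspace of a Plichko space need not be Plichko, and the SCP does not yield a projectional resolution of the identity in any equivalent norm. These were questions of Kalenda and of Montesinos, respectively. Later, Kalenda and Kubi\'s \cite{KK2} analysed complementation in $C(L)$ for general compact lines $L$. Ferrer, Koszmider and Kubi\'s \cite{FKK} found a non-Plichko space with a skeleton of complemented subspaces. Figiel, Johnson and Pe\l czy\'nski \cite{FJP} showed, using subspaces of nonseparable $L_1$-spaces, that the SCP is not hereditary. Our aim is to find exactly which compact spaces can take the place of $V_\omn$.

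For Kalenda's question we do this among all compact spaces (Theorem \ref{general}): every subspace of $C(K)$ is Plichko if and only if $C(K)^*$ has a norming $\Sigma$-subspace of finite codimension. For a Valdivia compact $K$ this means that a dense $\Sigma$-subset omits only finitely many points and that all Radon measures have separable supports. For \emph{every other} Valdivia compact $K$, the space $C(K)$ has a subspace of density $\aleph_1$ which fails even the SCP.

For the two questions together we obtain a complete answer among Valdivia compact lines (Theorem \ref{lines}). It depends only on the number of points of uncountable character. If there are finitely many, all subspaces of $C(K)$ are Plichko. If there are $\aleph_0$ of them, some subspaces fail the SCP and all the others are Plichko. If there are uncountably many, then for each $\eps>0$ some subspace has the SCP with constant $1+\eps$ (with constant $1$ after renorming) and has no skeleton of complemented subspaces. In particular, $C[0,\eta]$ has a non-Plichko subspace precisely when $\eta\ge\omn\cdot\omega$, and one with the SCP precisely when $\eta\ge\omega_1^2$. All results are proved in ZFC.

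The obstruction used in \cite{Kubis,KK2} is the absence of averaging operators. Ours comes from Szankowski's version \cite{Sz} of Enflo's counterexample \cite{Enflo} to the approximation problem. Section \ref{ap} shows that an ingredient of this kind cannot be avoided.

\section{Preliminaries}

Banach spaces are real, their subspaces are closed unless stated otherwise, and compact spaces are Hausdorff. We write $B_X$ for the unit ball of $X$ and $[N]$ for the closed linear span of $N$. For an open set $U\subs K$, let $C_0(U)$ consist of all $f\in C(K)$ vanishing off $U$. The symbol $\mathbb E$ denotes the average over all choices of signs $\eps_i=\pm1$.

A linearly dense set $M\subs X$ determines the \emph{$\Sigma$-subspace} $D\subs X^*$ of all functionals which vanish at all but countably many elements of $M$. It contains the weak$^*$ closure of each of its countable subsets, so it is norm closed. The space $X$ is \emph{Plichko} if some such $D$ is norming, and \emph{weakly Lindel\"of determined} (WLD) if one can take $D=X^*$. By a diagonal argument, the dual ball of a WLD space is weak$^*$ sequentially compact.

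A \emph{skeleton} in a space of density $\aleph_1$ is an increasing chain $\{Y_\alpha\}_{\alpha<\omn}$ of separable subspaces which covers the space and satisfies $Y_\alpha=[\bigcup_{\beta<\alpha}Y_\beta]$ for limit $\alpha$. Two skeletons agree on a closed unbounded set of indices \cite[Lemma 2.1]{Kubis}. A space of density $\aleph_1$ which is Plichko, or has a projectional resolution of the identity in an equivalent norm, has a skeleton of complemented subspaces.

A \emph{$\Sigma$-subset} of a compact space $K$ is the set of points with countable support under some embedding $K\subs\mathbb R^\kappa$. It contains the closure of each of its countable subsets. The space $K$ is \emph{Valdivia} if it has a dense $\Sigma$-subset. A \emph{compact line} is a linearly ordered compact space. We quote two facts.
\begin{enumerate}
\item[(V1)] If $Q$ is a dense $\Sigma$-subset of $K$, then the set $D(Q)$ of measures whose support is a separable subset of $Q$ is a norming $\Sigma$-subspace of $C(K)^*$ \cite[Chapter 5]{Kalenda}.
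\item[(V2)] In a Valdivia compact line, the points of countable character form the unique dense $\Sigma$-subset, every other point is isolated from one side, and closed first countable subsets are metrizable (\cite[Section 3]{Natural}; see also \cite[Sections 1 and 2]{KK1}).
\end{enumerate}

For the rest of this section, $D\subs X^*$ is a norming $\Sigma$-subspace determined by $M$. The next two lemmas are known (cf.\ \cite[Chapter 4]{Kalenda}); we include their short proofs.

\begin{lm}\label{closing}
Let $F$ be a linear subspace of $D$. One can assign a countable set $\sigma(a)\subs M$ to each finite $a\subs M$, with $\sigma(\emptyset)=\emptyset$, so that the following holds. For every $N\subs M$ closed under $\sigma$ there is a projection $P_N$ on $X$ which fixes $N$, annihilates $M\setminus N$ and maps $F_\perp$ into itself. These projections are uniformly bounded.
\end{lm}

\begin{proof}
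Let $p_D(x)$ and $p_F(x)$ be the suprema of $|x^*(x)|$ over the unit balls of $D$ and $F$, and let $\norm x\le\lambda p_D(x)$ on $X$. For each rational combination $x$ of elements of $a$, select countably many functionals from these balls which realize the two suprema. Let $\sigma(a)$ be the union of their supports in $M$.

If $N$ is closed under $\sigma$, the functionals selected for its finite subsets vanish on $M\setminus N$ and compute $p_D$ and $p_F$ on $[N]$. Hence $\norm x\le\lambda\norm{x+y}$ for $x\in[N]$ and $y\in[M\setminus N]$, which gives $P_N$. If $y\in F_\perp$, the functionals selected from $F$ vanish at $P_Ny$, so $p_F(P_Ny)=0$.
\end{proof}

Sets closed under $\sigma$ will be called \emph{admissible}; when no $F$ is mentioned we take $F=0$. Unions of chains of admissible sets are admissible, and every infinite set lies in an admissible set of the same size. If $N$ is countable, then $P_N^*X^*\subs D$. For a continuous chain $\{N_\xi\}$ of admissible sets, $\xi\mapsto P_{N_\xi}x$ is continuous for $x\in M$, hence for all $x\in X$.

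\begin{lm}\label{stable}
If $F\subs D$ is a linear subspace, then $F_\perp$ is Plichko. If $S\subs X$ is a separable subspace, then $X/S$ is Plichko.
\end{lm}

\begin{proof}
We show by induction on $|M|$ that $F_\perp$ has a linearly dense subset on which every member of $D$ is countably supported. This is clear for countable $M$. Otherwise, write $M$ as the union of a continuous chain of smaller admissible sets $N_\xi$, with $N_0=\emptyset$. By Lemma \ref{closing}, $F_\perp$ is the closed span of the spaces $F_\perp\cap[N_{\xi+1}\setminus N_\xi]$. The inductive hypothesis applies to each of them, and every member of $D$ vanishes on all but countably many of them. So the union of the resulting sets is as required.

For the second assertion, take a countable admissible $N$ with $S\subs[N]$. Then $X/S$ is isomorphic to $([N]/S)\oplus[M\setminus N]$, a sum of two Plichko spaces.
\end{proof}

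\begin{prop}\label{positive}
Let $Y$ be a subspace of $X$ and let $\widetilde Y=(Y^\perp\cap D)_\perp$.
\begin{enumerate}
\item[(a)] If $D$ has finite codimension, then $Y$ is Plichko.
\item[(b)] Assume $X^*=D+T^*Z^*$ for an operator $T$ from $X$ into a separable space $Z$. Then $\widetilde Y/Y$ is separable. If moreover $Y$ has the SCP, then $Y$ is Plichko.
\end{enumerate}
\end{prop}

\begin{proof}
The space $\widetilde Y\supseteq Y$ is Plichko by Lemma \ref{stable}. In case (a), $Y$ has finite codimension in $\widetilde Y$. So it is isomorphic to a quotient of $\widetilde Y$ by a finite-dimensional subspace, and the same lemma applies.

In case (b), the open mapping theorem gives $c>0$ such that
$$\mathcal R=\{(\psi,z^*)\in B_{Y^\perp}\times cB_{Z^*}\colon \psi-T^*z^*\in D\}$$
projects onto $B_{Y^\perp}$. We use the weak$^*$ topologies. Let $L$ be the projection of $\mathcal R$ to the metrizable compact space $cB_{Z^*}$, and take a countable subset of $\mathcal R$ whose projection is dense in $L$. Its closure $\mathcal R_0$ is a compact subset of $\mathcal R$, so it projects onto $L$. For $(\psi,z^*)\in\mathcal R$, the functional $\psi\rest\widetilde Y$ depends only on $z^*$, because $Y^\perp\cap D$ annihilates $\widetilde Y$. This defines a map of $L$ onto the dual ball of $\widetilde Y/Y$. It is continuous, since $\mathcal R_0\to L$ is a quotient map. Hence that ball is metrizable and $\widetilde Y/Y$ is separable.

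Choose a separable subspace $X_0$ with $Y+X_0=\widetilde Y$. Then $Y/(Y\cap X_0)\cong\widetilde Y/X_0$ is Plichko. If $S\supseteq Y\cap X_0$ is separable and complemented in $Y$, then $Y/S$ is Plichko by Lemma \ref{stable}, and so is $Y\cong S\oplus Y/S$.
\end{proof}

\section{Traces and measures}

We first describe a space $H$ without the approximation property. The vectors $z_i$ and the trace $t$ are those of Szankowski \cite{Sz} (see also \cite[Vol.~II, Section 1.g]{LT}). We use a norm adapted to subspaces of $c_0$, and therefore give the proof.

Let $2^n$ denote the set of sequences $j=(j(1),\dots,j(n))$ of zeros and ones; juxtaposition means concatenation. For $n\ge2$ give $j\in2^n$ the \emph{colour}
$$c(j)=4(n\bmod 2)+2j(n-1)+j(n)\in\{0,\dots,7\}.$$
Call $j,j'\in2^n$ equivalent if they differ only at positions $l\le n-2$ with $l\equiv c(j)\pmod8$. Let $G_n$ be $\mathbb R^{2^n}$ with the norm $\max_\Delta\sum_{j\in\Delta}|x(j)|$, where $\Delta$ runs over the equivalence classes. Let $G$ be the $c_0$-sum of the spaces $G_n$, with unit vectors $e_j$ and coordinate functionals $e_j^*$. For a sequence $i$ of length $|i|\ge1$ put
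$$z_i=e_{i0}-e_{i1}+\sum_{a,b\in\{0,1\}}e_{iab},\qquad
z_i^*=\tfrac12(e_{i0}^*-e_{i1}^*),\qquad
\tilde z_i^*=\tfrac14\sum_{a,b\in\{0,1\}}e_{iab}^*.$$
Then $\norm{z_i}=1$ and $\norm{z_i^*}\le1$, and both $(z_i^*)$ and $(\tilde z_i^*)$ are biorthogonal to $(z_i)$. Let $H_{00}$ be the linear span of the $z_i$ and let $H$ be its closure. For $m\ge1$ put
$$H^{(m)}=\{x\in G\colon z_i^*(x)=\tilde z_i^*(x)\text{ whenever }|i|\ge m\}\supseteq H.$$
For a linear map $A$ from $H_{00}$ into a Banach space, let $\loc A$ be the supremum over $n$ of the norms of its restrictions to $[z_i\colon n\le|i|\le n+1]$. For $A\colon H_{00}\to G$ define
$$t_n(A)=2^{-n}\sum_{|i|=n}z_i^*(Az_i).$$

\begin{lm}\label{trace}
Fix $m$. For every linear map $A\colon H_{00}\to H^{(m)}$ with $\loc A<\infty$, the limit $t(A)=\lim_nt_n(A)$ exists and $|t(A)|\le\loc A$. The linear functional $t$ equals $1$ at the inclusion and vanishes at maps of rank one. On $\loc\cdot$-bounded sets it is continuous for pointwise convergence.
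\end{lm}

\begin{proof}
Let $n\ge m$. Replacing $z_i^*$ by $\tilde z_i^*$ in $t_n(A)$, we obtain
$$t_{n+1}(A)-t_n(A)=2^{-n-2}\sum_{a,b}\sum_{|i|=n}e_{iab}^*(Aw_{iab}),\qquad w_{iab}=(-1)^bz_{ia}-z_i.$$
Fix $a,b$. The coefficient of $e_{iab}$ in $w_{iab}$ is zero. Thus $w_{iab}=\sum_r\lambda_re_{ir}$, where $r\ne ab$ runs over sequences of length $1$, $2$ or $3$, the $\lambda_r$ do not depend on $i$, and $\sum_r|\lambda_r|=10$.

Let $c$ be the common colour of the sequences $iab$ and let $J=\{l\le n-1\colon l\equiv c\pmod 8\}$. Partition $2^n$ into $2^{n-|J|}$ sets $I$ by prescribing the values outside $J$. The sequences $iab$, $i\in I$, are equivalent, so $\norm{\sum_{i\in I}\eps_ie_{iab}^*}\le1$. For each $r$ as above, the sequences $ir$, $i\in I$, have a common colour different from $c$, so they are pairwise inequivalent. Hence $\norm{\sum_{i\in I}\eps_iw_{iab}}\le10$ and
$$\Bigl|\sum_{i\in I}e_{iab}^*(Aw_{iab})\Bigr|
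=\Bigl|\mathbb E\Bigl(\sum_{i\in I}\eps_ie_{iab}^*\Bigr)\Bigl(A\sum_{i\in I}\eps_iw_{iab}\Bigr)\Bigr|\le10\loc A.$$
It follows that
$$|t_{n+1}(A)-t_n(A)|\le10\cdot2^{-\lfloor(n-1)/8\rfloor}\loc A.$$
So $t_n\to t$ uniformly on bounded sets, which gives existence and continuity. Clearly $|t_n(A)|\le\loc A$, and $t_n=1$ at the inclusion. If $Ah=f(h)x$ with $x\ne0$, then the numbers $f(z_i)$ are bounded and $z_i^*(x)\to0$ as $|i|\to\infty$, so $t(A)=0$.
\end{proof}

Next we place copies of $H$ along the branches of the Cantor tree, so that the trace becomes a measure on $2^\omega$. For $n\ge2$ let $V_n$ be the space of arrays $(v_{s,k})_{s\in2^n,\,k<n}$ of elements of $G_n$, with the norm $\sum_s\max_k\norm{v_{s,k}}$. Let $V$ be the $c_0$-sum of the $V_n$. Both $G$ and $V$ are $c_0$-sums of finite-dimensional spaces, so they embed $2$-isomorphically into $c_0$, each summand going into a finite block of coordinates. The $n$th component of an element of $G$ or $V$ is indicated by a superscript.

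For $b\in2^\omega$, $s\in2^{<\omega}$ and $k\in\omega$ define $\Phi_b\colon c_0(H)\to V$ and $\pi_{s,k}\colon V\to G$ by
$$(\Phi_bh)^n_{s,k}=\begin{cases}h_k^n&\text{if }s=b\rest n,\\0&\text{otherwise,}\end{cases}
\qquad
(\pi_{s,k}v)^n=\begin{cases}\sum_{s\subs s'\in2^n}v^n_{s',k}&\text{if }n>\max(|s|,k),\\0&\text{otherwise.}\end{cases}$$
Then $\norm{\Phi_b}\le1$. For distinct sequences $s_l$ of equal length and arbitrary $k_l$ we have
\begin{equation}\label{disjoint}
\Bigl\|\sum_la_l\pi_{s_l,k_l}\Bigr\|\le\max_l|a_l|.
\end{equation}
If $s\not\subs b$, then $\pi_{s,k}\Phi_b=0$. If $s\subs b$, then $\pi_{s,k}\Phi_bh$ agrees with $h_k$ in all components $n>\max(|s|,k)$.

Let $E_b$ be the closure of the range of $\Phi_b$ and let $E=[\bigcup_bE_b]$. Then $\pi_{s,k}E\subs H^{(m)}$ for $m=\max(|s|,k,1)$. So, for $k\in\omega$ and a linear map $A\colon H_{00}\to E$ with $\loc A<\infty$, we may put
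$$\mu_k(A)\bigl(\{b\in2^\omega\colon s\subs b\}\bigr)=t(\pi_{s,k}A).$$
This set function is additive, because $\pi_{s,k}$ and $\pi_{s0,k}+\pi_{s1,k}$ differ in finitely many components. By \eqref{disjoint} it extends to a Radon measure on $2^\omega$ of norm at most $\loc A$, depending linearly on $A$. The following properties are immediate.
\begin{enumerate}
\item[(M1)] If $A$ has rank at most one, then $\mu_k(A)=0$.
\item[(M2)] If $A$ takes values in $E_b$, then $\mu_k(A)$ is a multiple of $\delta_b$.
\item[(M3)] If $C\colon H\to c_0(H)$ is a bounded operator with coordinates $C_k$, then $\mu_k(\Phi_bC)=t(C_k)\delta_b$.
\end{enumerate}
From now on, $b_\xi$ ($\xi<\omn$) are fixed pairwise distinct points of $2^\omega$.

\begin{lm}\label{paths}
Let $\gamma<\omn$ and $k\in\omega$. Let $A_\eta\colon H_{00}\to E$, $\eta\le\gamma$, be linear maps such that $A_0=0$, $\sup_\eta\loc{A_\eta}<\infty$, and $\eta\mapsto A_\eta h$ is continuous for each $h$. Assume $\mu_k(A_{\eta+1}-A_\eta)=a_\eta\delta_{b_\eta}$ for $\eta<\gamma$. Then $\sum_{\eta<\gamma}|a_\eta|<\infty$ and $\mu_k(A_\gamma)=\sum_{\eta<\gamma}a_\eta\delta_{b_\eta}$.
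\end{lm}

\begin{proof}
We use induction on $\gamma$; only the limit step needs an argument. Since the $b_\eta$ are distinct, $\sum_{\eta<\beta}|a_\eta|=\norm{\mu_k(A_\beta)}\le\loc{A_\beta}$ for $\beta<\gamma$. So the series converges absolutely, and its sum is the norm limit of $\mu_k(A_\beta)$ as $\beta\to\gamma$. By Lemma \ref{trace}, $\mu_k(A_\beta)\to\mu_k(A_\gamma)$ on every basic clopen set.
\end{proof}

\section{Main lemmas}

We identify $\ell_\infty^n$ with the span of the first $n$ unit vectors of $c_0$.

\begin{lm}\label{noscp}
Let $\Theta\colon X\to C([0,\omn],c_0)$ be a bounded operator. Assume there are uniformly bounded operators $L_{\xi,n}\colon\ell_\infty^n\to X$, for $\xi<\omn$ and $n\in\omega$, such that $\Theta L_{\xi,n}v=1_{(\xi,\omn]}\,v$. Then $X$ has a subspace of density $\aleph_1$ without the SCP.
\end{lm}

\begin{proof}
Regard $V$ as a subspace of $c_0$, as above. Using a suitable $L_{\xi,n'}$ on each summand $V_n$, we get a linear map $\Lambda_\xi$ from the algebraic sum of the $V_n$ into $X$. Its restrictions to the $V_n$ are uniformly bounded, and $\Theta\Lambda_\xi v=1_{(\xi,\omn]}v$. Let $\iota\colon H\to c_0(H)$ be the embedding as coordinate $0$ and put
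$$R_\xi=\Lambda_\xi\Phi_{b_\xi}\iota\colon H_{00}\to X.$$
Since $\Phi_{b_\xi}\iota$ maps $[z_i\colon n\le|i|\le n+1]$ into three summands of $V$, we have $\loc{R_\xi}<\infty$.

Choose finitely supported vectors $v_n$, $n<\omega$, forming a dense subset of $B_E$, and a bounded sequence $x_n\in X$ with $\Theta x_n=1_{(n,\omn]}v_n$. For $\omega\le\gamma\le\omn$ let $X_\gamma$ be the closed span of all the $x_n$ and of the ranges of $R_\xi$, $\omega\le\xi<\gamma$. If $x\in X_\gamma$, then $f=\Theta x$ takes values in $E$, vanishes at $0$ and is constant on $[\gamma,\omn]$. Moreover,
\begin{equation}\label{jumps}
f(\eta+1)-f(\eta)\in\mathbb Rv_\eta\ \text{ for }\eta<\omega,\qquad f(\eta+1)-f(\eta)\in E_{b_\eta}\ \text{ for }\eta\ge\omega.
\end{equation}
Define $T\colon X_\omn\to E$ by $Tx=(\Theta x)(\omn)$, and let $Y=\ker T$. The choice of the $x_n$ gives $TX_\omega=E$, so $X_\omn=Y+X_\omega$. The density of $Y$ is at most $\aleph_1$, so it suffices to show that $Y$ fails the SCP.

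Suppose $P$ is a projection on $Y$ whose range is separable and contains $Y\cap X_\omega$. The formula
$$U(y+x)=Py+x\qquad(y\in Y,\ x\in X_\omega)$$
defines an operator on $X_\omn$, which is bounded by the open mapping theorem. We have $TU=T$, and the range of $U$ lies in some $X_\gamma$ with $\gamma<\omn$. Put $A_\eta h=(\Theta UR_\gamma h)(\eta)$ for $\eta\le\gamma$. By \eqref{jumps}, (M1), (M2) and Lemma \ref{paths}, the measure $\mu_0(A_\gamma)$ is concentrated on $\{b_\eta\colon\eta<\gamma\}$. However, $A_\gamma=TUR_\gamma=TR_\gamma=\Phi_{b_\gamma}\iota$, so $\mu_0(A_\gamma)=\delta_{b_\gamma}$ by (M3). This is a contradiction.
\end{proof}

The point of the next lemma is that its constants do not depend on the space.

\begin{lm}\label{uniform}
Let $X$ be a Plichko space which is not WLD. Then there are a subspace $X'\subs X$, an operator $\Theta\colon X'\to C[0,\omn]$ with $\norm\Theta\le2$, and vectors $u_\xi\in X'$ such that $\norm{u_\xi}\le3$ and $\Theta u_\xi=1_{(\xi,\omn]}$ for all $\xi<\omn$.
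\end{lm}

\begin{proof}
Fix a norming $\Sigma$-subspace $D$ and $\varphi\in X^*\setminus D$. Take a continuous chain of countable admissible sets $N_\xi$, $\xi<\omn$, such that $\varphi$ vanishes on none of the sets $N_{\xi+1}\setminus N_\xi$. Put $X'=\bigcup_\xi[N_\xi]$, $P_\xi=P_{N_\xi}$ and $\theta_\xi=\varphi\circ(\id-P_\xi)\rest X'$. Then $\theta_\xi\ne0$, while for each $x\in X'$ the function $\xi\mapsto\theta_\xi(x)$ is continuous and eventually zero.

The sets $\{\xi\colon\norm{\theta_\xi}\le c\}$ are closed. Let $r$ be the infimum of those $c$ for which they are unbounded. Then $\norm{\theta_\xi}\le r$ on a closed unbounded set, and $\norm{\theta_\xi}<r$ only on a bounded set. Rescaling $\varphi$, we may therefore assume that $\norm{\theta_\xi}=1$ on a closed unbounded set $C$ of limit ordinals.

For $\xi\in C$ choose $x_\xi\in2B_{X'}$ with $\theta_\xi(x_\xi)=1$, and $\eta(\xi)<\xi$ with $\norm{(P_\xi-P_{\eta(\xi)})x_\xi}\le1$. By the pressing down lemma, $\eta(\xi)=\eta_0$ on an unbounded set $S\subs C$. For $\xi\in S$ let $y_\xi=x_\xi-(P_\xi-P_{\eta_0})x_\xi$. Then $\norm{y_\xi}\le3$, and $\theta_\eta(y_\xi)=1$ whenever $\eta_0\le\eta\le\xi$.

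Build a strictly increasing continuous sequence $(\alpha_\zeta)_{\zeta<\omn}$ in $C\setminus\eta_0$ as follows. Given $\alpha_\zeta$, let $u_\zeta=y_\xi$ for some $\xi\in S$ with $\xi\ge\alpha_\zeta$, and choose $\alpha_{\zeta+1}$ so that $u_\zeta\in[N_{\alpha_{\zeta+1}}]$. It remains to put $(\Theta x)(\zeta)=\theta_{\alpha_0}(x)-\theta_{\alpha_\zeta}(x)$ for $\zeta<\omn$, and $(\Theta x)(\omn)=\theta_{\alpha_0}(x)$.
\end{proof}

Applying Lemma \ref{uniform} in each coordinate and then Lemma \ref{noscp}, we obtain:

\begin{wn}\label{sums}
The $c_0$-sum of an infinite sequence of Plichko spaces, none of which is WLD, has a subspace of density $\aleph_1$ without the SCP.
\end{wn}

Our second construction produces subspaces which do have the SCP. Recall that $x$ is a \emph{$P$-point} if every countable intersection of neighbourhoods of $x$ is a neighbourhood of $x$.

\begin{lm}\label{withscp}
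Let $Q$ be a dense subset of a compact space $K$ which contains the closure of each of its countable subsets. Assume $K\setminus Q$ has a discrete subspace $\Gamma$ of size $\aleph_1$. Then $C(K)$ has a subspace $Y$ of density $\aleph_1$ with a skeleton $\{Y_\alpha\}_{\alpha<\omn}$ such that:
\begin{enumerate}
\item[(a)] there are uniformly bounded projections $\Pi_\beta$ of $Y$ onto $Y_{\beta+1}$, $\beta<\omn$, with $\Pi_\beta\Pi_\gamma=\Pi_{\min(\beta,\gamma)}$;
\item[(b)] for no limit ordinal $\alpha$ is $Y_\alpha$ complemented in $Y$.
\end{enumerate}
If $\Gamma$ consists of $P$-points of $K$, then for any given $\eps>0$ one can arrange that $\norm{\Pi_\beta}\le1+\eps$.
\end{lm}

\begin{proof}
Fix $\eps\in(0,1]$. Let $W$ be the $c_0$-sum of $\omn$ copies of $H$, with coordinate embeddings $\iota_\gamma$ and coordinate maps $p_\gamma$. Let $W_\beta$ consist of the elements supported below $\beta$. For each $\beta<\omn$ fix an injection $k_\beta\colon\beta\to\omega$. It induces an isometric embedding $W_\beta\to c_0(H)$, whose composition with $\Phi_{b_\beta}$ we denote by $\Psi_\beta$.

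Split $\Gamma$ into countably infinite sets $\Gamma_*$ and $\Gamma_\gamma$, $\gamma<\omn$. Embed $V$ isomorphically into $c_0(\Gamma_*)$ by an operator of norm at most $\eps$. Embed the $\gamma$th copy of $H$ into $c_0(\Gamma_\gamma)$ so that norms are multiplied by factors between $1$ and $2$. Together these maps give an isomorphic embedding $j\colon V\oplus W\to c_0(\Gamma)$.

\smallskip
\emph{The construction.} We define operators $J_\beta\colon W_\beta\to C(K)$ by recursion. Let $X_\beta$ be the closed span of the ranges of $J_\eta$, $\eta<\beta$. Since $X_\beta$ is separable, there is a separable compact set $F_\beta\subs Q$ which contains all earlier $F_\eta$ and satisfies $\norm u=\norm{u\rest F_\beta}$ for $u\in X_\beta$. For $x$ in the countable discrete set $\Gamma_*\cup\bigcup_{\gamma<\beta}\Gamma_\gamma$, choose disjointly supported continuous functions $f_x\colon K\to[0,1]$ such that $f_x(x)=1$ and $f_x$ vanishes on $F_\beta\cup(\Gamma\setminus\{x\})$. If $x$ is a $P$-point, we also require every member of $X_\beta$ to be constant on the support of $f_x$. Put
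$$J_\beta w=\sum_x j(\Psi_\beta w,w)(x)\,f_x.$$
Then $\norm{J_\beta}\le2$ and $(J_\beta w)\rest\Gamma=j(\Psi_\beta w,w)$.

Let $X=\bigcup_{\beta<\omn}X_\beta$. The formula $u\rest\Gamma=j(Su,Tu)$ defines bounded operators $S\colon X\to E$ and $T\colon X\to W$ such that
$$\norm T\le1,\qquad SJ_\beta=\Psi_\beta,\qquad TJ_\beta=\id_{W_\beta}.$$
For $\eta\ge\beta$ the range of $J_\eta$ vanishes on $F_\beta$. So there is a projection $P_\beta$ of $X$ onto $X_\beta$, of norm at most $1$, which annihilates these ranges. The maps $\beta\mapsto P_\beta u$ are continuous, and $(P_{\beta+1}-P_\beta)X=J_\beta W_\beta$. Define $Y=\ker T$ and $Y_\alpha=Y\cap X_\alpha$.

\smallskip
\emph{Proof of (a).} Since $TX_{\beta+1}\subs W_\beta$, we may put
$$\Pi_\beta=(\id-J_\beta T)P_{\beta+1}\rest Y=(\id-J_\beta T)P_\beta\rest Y.$$
This is a projection onto $Y_{\beta+1}$ of norm at most $3$. If $\beta<\gamma$, then $P_{\beta+1}J_\gamma=0$, so $\Pi_\beta\Pi_\gamma=\Pi_\beta=\Pi_\gamma\Pi_\beta$. For limit $\alpha$ and $y\in Y_\alpha$ we have $\Pi_\beta y\to y$ as $\beta\to\alpha$, so the chain $\{Y_\alpha\}$ is continuous.

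In the case of $P$-points, let $u=P_\beta y$. On the support of $f_x$, the function $\Pi_\beta y$ equals $u(x)(1-f_x)$ if $x\notin\Gamma_*$, and differs from $u$ by at most $\eps\norm u$ if $x\in\Gamma_*$. Elsewhere it equals $u$. Hence $\norm{\Pi_\beta}\le1+\eps$.

\smallskip
\emph{Proof of (b).} Let $\alpha$ be a limit ordinal and suppose $P$ is a projection of $Y$ onto $Y_\alpha$. The operators $J_\beta$, $\beta<\alpha$, are uniformly bounded, so $TX_\alpha=W_\alpha$. For $w\in W_\alpha$ take $u\in X_\alpha$ with $Tu=w$ and put $Uw=u-P(u-J_\alpha w)$. This does not depend on the choice of $u$, and it defines a bounded operator $U\colon W_\alpha\to X_\alpha$ with $TU=\id$.

For $\gamma,\eta<\alpha$ let
$$C_\eta=T(P_{\eta+1}-P_\eta)U\colon W_\alpha\to W_\eta,\qquad a(\gamma,\eta)=t(p_\gamma C_\eta\iota_\gamma).$$
Note that $a(\gamma,\eta)=0$ unless $\gamma<\eta$. By Lemma \ref{trace}, the function $\eta\mapsto t(p_\gamma TP_\eta U\iota_\gamma)$ is continuous on $[0,\alpha]$. It starts at $0$, ends at $1$, and has increments $a(\gamma,\eta)$. Therefore
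\begin{equation}\label{mass}
\sum_{\gamma<\eta<\alpha}|a(\gamma,\eta)|\ge1\qquad\text{for every }\gamma<\alpha.
\end{equation}
The maps $A_\eta=SP_\eta U\iota_\gamma$ have increments $\Psi_\eta C_\eta\iota_\gamma$. So (M3) and Lemma \ref{paths} give, for $\gamma<\eta<\alpha$,
\begin{equation}\label{atom}
\lim_{m\to\infty}t\bigl(\pi_{b_\eta\rest m,\,k_\eta(\gamma)}SU\iota_\gamma\bigr)=\mu_{k_\eta(\gamma)}(SU\iota_\gamma)(\{b_\eta\})=a(\gamma,\eta).
\end{equation}

Fix $N\in\omega$. By \eqref{mass}, there are ordinals $\gamma_l$ and finite sets $I_l\subs\alpha$ such that $\gamma_1<I_1<\gamma_2<\dots<\gamma_N<I_N$ and $\sum_{\eta\in I_l}|a(\gamma_l,\eta)|>1/2$. Put
$$\rho_l=\sum_{\eta\in I_l}\operatorname{sgn}a(\gamma_l,\eta)\;\pi_{b_\eta\rest m,\,k_\eta(\gamma_l)}.$$
By \eqref{atom}, we can take $m$ so large that $t(\rho_lSU\iota_{\gamma_l})>1/2$ for all $l$ and the sequences $b_\eta\rest m$, $\eta\in\bigcup_lI_l$, are distinct. Then $\norm{\sum_l\eps_l\rho_l}\le1$ by \eqref{disjoint}, and $\norm{\sum_l\eps_l\iota_{\gamma_l}}=1$. Consequently
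$$\frac N2<\sum_{l=1}^Nt(\rho_lSU\iota_{\gamma_l})
=\mathbb E\;t\Bigl(\Bigl(\sum_l\eps_l\rho_l\Bigr)SU\Bigl(\sum_l\eps_l\iota_{\gamma_l}\Bigr)\Bigr)\le\norm{SU}.$$
This is impossible for large $N$, which proves (b). In particular no $Y_\alpha$ equals $Y$, so $Y$ has density $\aleph_1$.
\end{proof}

\section{Subspaces of $C(K)$}

Two further lemmas deal with the compact spaces to which Corollary \ref{sums} does not apply.

\begin{lm}\label{seq}
Assume that a compact space $K$ has no infinite disjoint family of cozero sets $U$ for which $C_0(U)$ is not WLD. Then $B_{C(K)^*}$ is weak$^*$ sequentially compact.
\end{lm}

\begin{proof}
Let $K_0$ be the set of points lying in no cozero set $U$ with $C_0(U)$ WLD. Every infinite subset of $K$ meets all members of some infinite disjoint family of cozero sets, so $K_0$ is finite. Let $\mathcal H$ consist of the continuous functions $h\colon K\to[0,1]$ which vanish near $K_0$.

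Fix a bounded sequence of measures $(\nu_i)$. By a partition of unity, each $h\in\mathcal H$ is a finite sum of functions from WLD spaces $C_0(U)$. Hence every subsequence of $(h\nu_i)$ has a weak$^*$ convergent subsequence. For infinite $I\subs\omega$ let
$$m(I)=\sup_{h\in\mathcal H}\limsup_{i\in I}|\nu_i|(h).$$
This function is monotone with respect to inclusion modulo finite sets. So a diagonal argument gives an $I$ on whose infinite subsets it has a constant value $m$.

Choose infinite sets $I\supseteq I_1\supseteq I_2\supseteq\dots$ and $h_k\in\mathcal H$ such that $|\nu_i|(h_k)>m-1/k$ for $i\in I_k$ and $(h_k\nu_i)_{i\in I_k}$ is weak$^*$ convergent. Let $I_\infty\subs I$ be infinite and almost contained in each $I_k$. If $f\in\mathcal H$, then $h_k+(1-h_k)f\in\mathcal H$, whence
$$\limsup_{i\in I_\infty}|\nu_i|((1-h_k)f)\le1/k.$$
Thus $(\nu_i(f))_{i\in I_\infty}$ converges. Since $[\mathcal H]$ has finite codimension in $C(K)$, a further subsequence converges weak$^*$.
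\end{proof}

\begin{lm}\label{seqcase}
Assume that $B_{C(K)^*}$ is weak$^*$ sequentially compact and that $C(K)^*$ has a norming $\Sigma$-subspace $D$ of infinite codimension. Then $C(K)$ has a subspace of density $\aleph_1$ without the SCP.
\end{lm}

\begin{proof}
Write $X=C(K)$. For countable admissible $N$, the operator $P_N^{**}$ vanishes on $D^\perp$, and each member of $D$ is fixed by $P_N^*$ for all large $N$. So any cluster point of the net $(\id-P_N)^{**}$, in the pointwise weak$^*$ topology, is a projection of $X^{**}$ onto $D^\perp$. The space $X^{**}$ is again a space of continuous functions on a compact space, and infinite-dimensional complemented subspaces of such spaces contain $c_0$ \cite{Pel}. Let $(g_i)\subs D^\perp$ be equivalent to the basis of $c_0$. Then $S\nu=(g_i(\nu))_i$ defines a non-compact operator $S\colon X^*\to\ell_1$ which vanishes on $D$.

Take a bounded sequence in $X^*$ whose image under $S$ is separated. Pass to a weak$^*$ convergent subsequence whose image converges coordinatewise, and take differences. We obtain a weak$^*$ null sequence $(\nu_j)$ such that $(S\nu_j)$ is seminormalized and coordinatewise null. After passing to a subsequence, $(S\nu_j)$ is a small perturbation of a block sequence in $\ell_1$. So there is an operator $R$ on $\ell_1$ which sends $S\nu_j$ to the $j$th unit vector. Let $h_i\in D^\perp$ be the coordinates of $RS$, let $c=\norm{RS}$, and define $T\colon X\to c_0$ by $Tx=(\nu_j(x))_j$. Then $\norm{\sum a_ih_i}\le c\max|a_i|$, and $T^{**}h_i$ is the $i$th unit vector.

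Fix a countable admissible $N$; then $h_i\in(\ker P_N)^{**}$. By local reflexivity, the inclusion $\ell_\infty^n\to c_0$ lies in the weak closure of the convex set
$$\{TL\colon L\colon\ell_\infty^n\to\ker P_N,\ \norm L\le2c\}\subs(c_0)^n,$$
and hence in its norm closure. As $n$ is arbitrary, $T$ maps $\ker P_N$ onto $c_0$. Correcting the small errors, we get for each $n$ an operator $L\colon\ell_\infty^n\to\ker P_N$ with $\norm L\le3c$ and $TL=\id$.

Now build a continuous chain of admissible sets $N_\xi$, $\xi\le\omn$, countable for $\xi<\omn$, such that $[N_{\xi+1}]$ contains the ranges of the operators $L_{\xi,n}$ chosen in this way for $N_\xi$. Lemma \ref{noscp} applies to $(\Theta x)(\xi)=TP_{N_\xi}x$.
\end{proof}

\begin{tw}\label{general}
For every compact space $K$ the following are equivalent.
\begin{enumerate}
\item[(a)] Every subspace of $C(K)$ is Plichko.
\item[(b)] $C(K)^*$ has a norming $\Sigma$-subspace of finite codimension.
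\item[(c)] $C(K)$ is Plichko and all norming $\Sigma$-subspaces of $C(K)^*$ have finite codimension.
\end{enumerate}
If $K$ is Valdivia compact and $Q$ is a dense $\Sigma$-subset of $K$, they are also equivalent to each of the following.
\begin{enumerate}
\item[(d)] Every subspace of $C(K)$ of density $\aleph_1$ has the SCP.
\item[(e)] $K\setminus Q$ is finite and every Radon measure on $K$ has separable support.
\end{enumerate}
\end{tw}

\begin{proof}
The implications (c)$\Rightarrow$(b) and (a)$\Rightarrow$(d) are clear, and (b)$\Rightarrow$(a) is Proposition \ref{positive}(a).

Assume either that (a) holds, or that $K$ is Valdivia and (d) holds. In both cases $C_0(U)$ is Plichko for every cozero set $U$, including $U=K$. Indeed, in the second case the dense countably compact set $Q$ meets every nonempty $G_\delta$-set, so $Q\setminus U$ is dense in $K\setminus U$. Hence $C_0(U)=\{\delta_x\colon x\in Q\setminus U\}_\perp$, and (V1) and Lemma \ref{stable} apply. For disjoint sets $U_n$, the spaces $C_0(U_n)$ span their $c_0$-sum. So Corollary \ref{sums} shows that $K$ satisfies the hypothesis of Lemma \ref{seq}. Now Lemma \ref{seqcase} gives (c).

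It remains to check that (e) holds if and only if $D(Q)$ has finite codimension. Under (e), a measure which vanishes on the points of $K\setminus Q$ is concentrated on countably many compact subsets of $Q$. Its restrictions to these sets lie in $D(Q)$, hence so does the measure itself. Thus $D(Q)$ has finite codimension.

Conversely, the measures $\delta_x$, $x\notin Q$, are linearly independent modulo $D(Q)$. If a positive measure has nonseparable support, then by exhaustion it has a nonzero restriction $\mu$ all of whose nonzero restrictions have nonseparable support. Such a $\mu$ is atomless. Its restrictions to infinitely many disjoint sets of positive measure are linearly independent modulo $D(Q)$.
\end{proof}

\begin{tw}\label{lines}
Let $K$ be a Valdivia compact line and let $R$ be the set of its points of uncountable character.
\begin{enumerate}
\item[(a)] If $R$ is finite, then every subspace of $C(K)$ is Plichko.
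\item[(b)] If $R$ is infinite, then $C(K)$ has a subspace of density $\aleph_1$ without the SCP.
\item[(c)] If $R$ is countable, then every subspace of $C(K)$ with the SCP is Plichko.
\item[(d)] If $R$ is uncountable and $\eps>0$, then $C(K)$ has a subspace $Y$ of density $\aleph_1$ which has no skeleton of complemented subspaces, although each separable subspace of $Y$ lies in a separable $(1+\eps)$-complemented one. In an equivalent norm on $Y$, the constant $1+\eps$ can be replaced by $1$.
\end{enumerate}
\end{tw}

\begin{proof}
By (V2), $Q=K\setminus R$ is a dense $\Sigma$-subset and its compact subsets are metrizable. So if $R$ is countable, every measure which vanishes on the points of $R$ belongs to $D(Q)$. Parts (a) and (b) now follow from Theorem \ref{general}.

For (c), enumerate $R=\{p_n\}$ without repetitions. Each $p_n$ has uncountable cofinality from one side. On that side choose $q_n\in Q$ such that $p_n$ is the only point of $R$ in the closed interval with end-points $q_n,p_n$. These intervals form two disjoint families, one for each side. Hence $Tf=(f(p_n)-f(q_n))_n$ defines an operator $C(K)\to c_0$. For every measure $\mu$, the measure $\mu-\sum_n\mu(\{p_n\})(\delta_{p_n}-\delta_{q_n})$ vanishes on the points of $R$. Thus $C(K)^*=D(Q)+T^*\ell_1$, and Proposition \ref{positive}(b) applies.

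For (d), we may assume by (V2) and symmetry that the set $R_0$ of points of $R$ isolated from the right is uncountable. These points have uncountable cofinality from the left, so they are $P$-points. If $R_0$ is not discrete, then one of them is a limit of $R_0$ from the left. In that case $R_0$ contains a strictly increasing $\omn$-sequence, whose terms with successor indices form a discrete set. Either way, Lemma \ref{withscp} provides a space $Y$ with $\norm{\Pi_\beta}\le1+\eps$. Every skeleton of $Y$ contains $Y_\alpha$ for some limit $\alpha$, so none consists of complemented subspaces. Finally, all $\Pi_\beta$ are contractive for the equivalent norm $\sup_\beta\norm{\Pi_\beta y}$.
\end{proof}

The interval $[0,\eta]$ is Valdivia for $\eta<\omega_2$ (see \cite{Natural}), and $C[0,\eta]$ embeds isometrically into $C[0,\eta']$ for $\eta\le\eta'$. Counting ordinals of uncountable cofinality gives the following.

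\begin{wn}
The space $C[0,\eta]$ has a non-Plichko subspace if and only if $\eta\ge\omn\cdot\omega$, and then it has a subspace without the SCP. It has a non-Plichko subspace with the SCP if and only if $\eta\ge\omega_1^2$.
\end{wn}

\section{The role of the approximation property}\label{ap}

By Lemma \ref{noscp}, the space $C([0,\omn],c_0)$ has a non-Plichko subspace. The next result shows that this fact alone implies the existence of a subspace of $c_0$ without the bounded approximation property.

\begin{prop}\label{bap}
Let $Z$ be a separable space all of whose subspaces have the bounded approximation property. Then every subspace of $X=C([0,\omn],Z)$ is Plichko.
\end{prop}

\begin{proof}
Let $M$ consist of the functions $1_{[\xi,\omn]}z$, where $\xi$ is zero or a successor and $z$ runs over a countable dense subset of $Z\setminus\{0\}$. It determines the norming $\Sigma$-subspace $D=\ell_1([0,\omn),Z^*)$, and $X^*=D+T^*Z^*$ for $Tf=f(\omn)$.

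Given $Y\subs X$, let $\widetilde Y$ be as in Proposition \ref{positive} and let $Y^\alpha=\{f\in\widetilde Y\colon f\rest[0,\alpha]=0\}$. By Lemma \ref{closing}, for unboundedly many $\alpha$ the space $\widetilde Y$ is invariant under $f\mapsto f(\min(\cdot,\alpha))$, and then $Y^\alpha$ has a separable complement in $\widetilde Y$. Since $\widetilde Y/Y$ is separable, $Y$ is cut out of $\widetilde Y$ by countably many functionals, so $Y^\alpha\cap\ker T\subs Y$ for large $\alpha$. The closures of $TB_{Y^\alpha}$ decrease, so they are eventually equal to some set $B$. Fix $\alpha_0$ with all three properties and let $Z_0=[B]$.

Call functions $f_1,f_2,\dots$ \emph{successive} if there are $\alpha_1<\alpha_2<\dots$ such that $f_n$ vanishes on $[0,\alpha_n]$ and is constant on $[\alpha_{n+1},\omn]$. Let $z\in cB$, $\alpha\ge\alpha_0$ and $\eps>0$. There are successive $f_1,\dots,f_n\in cB_{Y^\alpha}$ with $\norm{Tf_i-z}<\eps$. Their average stays within $\eps+c/n$ of the segment $[0,z]$ and ends within $\eps$ of $z$. Hence $T\colon Y^\alpha\to Z_0$ is a quotient map. Correcting the error, we find for each $z\in Z_0$ a function $f\in Y^\alpha$ with $Tf=z$ which stays as close to $[0,z]$ as we wish.

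The space $Z_0$ is complemented in a space with a basis \cite[Vol.~I, Theorem 1.e.13]{LT}. So there are $y_n\in Z_0$ and $y_n^*\in B_{Z_0^*}$ with $z=\sum_ny_n^*(z)y_n$ for all $z\in Z_0$. Choose successive $f_n\in Y^{\alpha_0}$ with $Tf_n=y_n$ which stay within $2^{-n}$ of $[0,y_n]$. Then
$$\Bigl\|\sum_{n=p}^qy_n^*(z)f_n\Bigr\|\le\max_{p\le r\le q}\Bigl\|\sum_{n=p}^ry_n^*(z)y_n\Bigr\|+2^{-p}\norm z,$$
so $z\mapsto\sum_ny_n^*(z)f_n$ is a bounded right inverse of $T\colon Y^{\alpha_0}\to Z_0$. Therefore $Y'=Y^{\alpha_0}\cap\ker T$ has a separable complement $S$ in $\widetilde Y$. By Lemma \ref{stable}, $Y'$ is Plichko, and so is $Y=Y'\oplus(Y\cap S)$.
\end{proof}

\section{Final remarks and questions}

The space $C[0,\omn]$ is not WLD, although all its subspaces are Plichko. On the other hand, Corollary \ref{sums} and Proposition \ref{positive}(a) show that a Banach space $X$ is WLD if and only if all subspaces of $c_0(X)$ are Plichko. Proposition \ref{bap} with $Z=\ell_2$ shows that the implication (a)$\Rightarrow$(c) of Theorem \ref{general} does not extend to arbitrary Banach spaces.

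The example of \cite{Kubis} is a subalgebra of $C(V_\omn)$ and has the SCP with constant $1$ in the supremum norm. Our construction gives a linear subspace, with constant $1+\eps$ in that norm. We do not know whether $\eps=0$ can always be achieved in Theorem \ref{lines}(d).

For a Valdivia compact $K$ which is not a line, our results on subspaces with the SCP leave a gap. Let $Q$ be a dense $\Sigma$-subset. By Lemma \ref{withscp}, $C(K)$ has a non-Plichko subspace with the SCP whenever $K\setminus Q$ has an uncountable discrete subspace; this covers $\{0,1\}^\omn$ and $[0,1]^\omn$. By Proposition \ref{positive}(b), applied to a restriction operator, it has none if the closure of $K\setminus Q$ is metrizable and all Radon measures on $K$ have separable supports. We leave open whether this sufficient condition is also necessary.

\end{document}
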